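\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Computing dynamical degrees in linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that each dynamical degree of a given dominant rational self-map of a projective variety, in any characteristic, can be computed to within $2^{-l}$ with $O(l)$ bits of storage. This answers a question of Silverman, with exponent one.
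\end{abstract}

\maketitle

\section{Introduction}

Xie \cite{Xie24} recently found an algorithm which approximates the dynamical degrees of a rational map to any precision. Silverman then asked whether the precision $2^{-l}$ can be reached with storage $O(l^e)$ for a moderate exponent $e$, see \cite[Section 1.6]{Xie24}. We show that one can take $e=1$.

We first fix the terminology. Let $X$ be a projective variety of dimension $d\geq 1$ over an algebraically closed field $\bk$, let $L$ be an ample line bundle on $X$, and let $f:X\dashrightarrow X$ be a dominant rational map. Write $\pi_1,\pi_2$ for the projections from the graph of $f$ to $X$. For $0\leq i\leq d$, put
$$\deg_i(f)=\big((\pi_1^*L)^{d-i}\cdot(\pi_2^*L)^{i}\big),\qquad \la_i(f)=\lim_{n\to\infty}\deg_i(f^n)^{1/n}.$$
The limit exists, does not depend on $L$, and is a birational invariant \cite{DS,Truong,Dang}. It is the $i$-th dynamical degree of $f$. It can be transcendental, already on $\PP^2$ \cite{BDJ}.

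By an algorithm we mean a deterministic Turing machine. Its storage is the number of tape cells that it uses outside its read-only input.

\begin{thm}\label{main}
Let $f:X\dashrightarrow X$ be a dominant rational self-map of a projective variety of dimension $d$ over an algebraically closed field, and let $0\leq i\leq d$. There is an algorithm which, given $l\geq 1$, returns a rational number $x$ with
$$|x-\la_i(f)|\leq 2^{-l},$$
using storage $O(l)$ and time $2^{O(l)}$.
\end{thm}

The implied constants depend on $f$. Thus, whatever the dimension, computing $l$ digits of a dynamical degree takes no more room than writing them down, up to a constant factor.

We can say precisely what the algorithm needs to know about $f$. The sequence $\la_0(f),\dots,\la_d(f)$ is log-concave. We call $i$ a \emph{break} of $f$ if $i\in\{0,d\}$ or
$$\la_i(f)^2>\la_{i-1}(f)\la_{i+1}(f).$$
Let $r(f)\in\{1,\dots,d\}$ be the number of distinct values among the ratios $\la_j(f)/\la_{j-1}(f)$. Then $f$ has $r(f)+1$ breaks. A \emph{presentation} of $f$ is a finite list of polynomials with integer coefficients which describes $f$, see Definition \ref{defpres}.

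\begin{thm}\label{uniform}
There is a single algorithm which, given a presentation of $f$, an index $i$ and an integer $l\geq1$, returns $\la_i(f)$ to within $2^{-l}$, and which has the following properties.
\begin{enumerate}
\item[(i)] If $i$ is a break of $f$, it uses storage $O(l)$.
\item[(ii)] If $r(f)$ is supplied with the input, it uses storage $O(l)$ for every $i$.
\end{enumerate}
The implied constants depend only on the presentation.
\end{thm}

We do not know whether (ii) remains true when $r(f)$ is not supplied. For plane maps of bounded degree over $\Q$ this integer is not needed, and the constant is uniform.

\begin{thm}\label{plane}
For every $\delta\geq1$ there are a constant $C_\delta$ and an algorithm with the following property. Its input is an integer $l\geq 1$ and three forms of degree $\delta$ with integer coefficients, of total length $\sigma$, which define a dominant map $f:\PP^2\dashrightarrow\PP^2$ over $\Q$. It returns $\la_1(f)$ to within $2^{-l}$, using storage at most $C_\delta(l+\log\sigma)$.
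\end{thm}

Theorem \ref{main} also restricts the real numbers which occur as dynamical degrees. They are all computable by \cite{Xie24}, but a much stronger condition is still not sufficient.

\begin{cor}\label{notdegree}
Every non-empty open interval of $\R$ contains a number which can be computed to within $2^{-l}$ with storage $O(l^2)$, and which is not a dynamical degree of any rational map, in any dimension or characteristic.
\end{cor}

Two lines of earlier work are close to these results. The first concerns the growth of degrees. At a break $i$, the ratios $\deg_i(f^n)/\deg_i(f^{n-1})$ converge exponentially fast to $\la_i(f)$. This is due to Boucksom, Favre and Jonsson for surfaces \cite{BFJ}, to Dang and Favre for $i=1$ in characteristic zero \cite{DF}, and to Hu in general \cite{Hu}. Hu's estimate is an essential ingredient of our proof.

The second concerns the number of solutions of a polynomial system. This number can be computed in polynomial space \cite{BC}, and even in the counting hierarchy, by a theorem of Andrews, Garg and Schost \cite{AGS}. Combined with Hu's theorem, a general polynomial space bound would give storage $O(l^e)$ for some $e$. The usual method is linear algebra on matrices of size $2^{O(n)}$, and it uses storage at least of order $n^2$ for the $n$-th iterate. The exponent one comes from our next result.

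\begin{thm}\label{degrees}
Let $X$, $L$ and $f$ be as above. The integers $\deg_0(f^n),\dots,\deg_d(f^n)$ can be computed exactly from $n\geq1$ with storage $O(n)$.
\end{thm}

We now describe the proofs. The polynomials which define $f^n$ have length $2^{O(n)}$, so they cannot be stored. However, they can be evaluated modulo a prime with $O(n)$ digits by following a single orbit. Each digit of each coefficient can therefore be recomputed when it is needed.

The degree $\deg_i(f^n)$ is the number of solutions, with multiplicities, of a square system $P_1=\dots=P_m=0$ in which $m$ does not depend on $n$. We deform it to the system $x_j^D=zP_j$, and count the solutions which stay bounded as $z\to\infty$. This is Canny's method of generalized characteristic polynomials \cite{Canny}. The power sums of the solutions of the deformed system are coefficients of an explicit product of polynomials, so that no large determinant has to be evaluated. The use of power sums in place of linear algebra is due to Andrews and Wigderson in one variable \cite{AW}.

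It remains to know which $n$ gives the required precision. For birational surface maps, Xie showed that one inequality between the degrees of two iterates forces a lower bound on $\la_1$ \cite{Xie15}. We deduce from Hu's estimate a criterion of the same kind in every codimension. It consists of two inequalities among finitely many degrees, it can be satisfied exactly at the interior breaks, and it gives an explicit error term. The other dynamical degrees are weighted geometric means of those at the breaks.

Section \ref{secback} collects the facts on degrees and on logarithmic space that we use. In Section \ref{seccount} we count the solutions of a square system. We prove Theorem \ref{degrees} in Section \ref{secdeg} and the criterion in Section \ref{seceff}. Section \ref{secmain} contains the proofs of Theorems \ref{main} and \ref{uniform} and of Corollary \ref{notdegree}. Theorem \ref{plane} is proved in Section \ref{secplane}.

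\section{Background and notation}\label{secback}

Varieties are integral. The letter $p$ denotes $0$ or a prime number, and $\F_p$ is the prime field of characteristic $p$, so that $\F_0=\Q$.

\subsection{Degrees}
The degrees $\deg_i(f^n)$ are positive integers, with $\deg_i(f^0)=(L^d)$. They do not change when $X$ is replaced by its normalization. We have $\la_0(f)=1$, and $\la_d(f)=\deg_d(f)/(L^d)$ is the degree of the extension of function fields defined by $f$.

We use the following inequalities. They hold in every characteristic, for nef Cartier divisors $A,B,C$ on a projective variety of dimension $d$.

\begin{enumerate}
\item[(a)] (Siu, see \cite[Theorem 2.2.15]{Laz} and \cite{Dang}.) If $B$ is big, then $d\,\frac{(A\cdot B^{d-1})}{(B^d)}B-A$ is pseudo-effective.
\item[(b)] (Jiang and Li \cite{JL}.) For $0\leq j\leq d$,
$$(A^d)(B^j\cdot C^{d-j})\leq \binom{d}{j}(B^j\cdot A^{d-j})(A^j\cdot C^{d-j}).$$
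\item[(c)] (Hodge index theorem.) The bilinear form on divisors given by intersecting with $d-2$ nef divisors has at most one positive eigenvalue.
\end{enumerate}

The log-concavity of the dynamical degrees follows from (c). Apply (b) to $A=(f^n)^*L$, $B=(f^{m+n})^*L$ and $C=L$ on a common model. The projection formula gives
\begin{equation}\label{submult}
\deg_j(f^{m+n})\leq 2^d\deg_j(f^m)\deg_j(f^n)
\end{equation}
for $m,n\geq0$. By Fekete's lemma, we also have
\begin{equation}\label{fekete}
\la_j(f)^n\leq 2^d\deg_j(f^n).
\end{equation}

\subsection{Presentations}

\begin{defi}\label{defpres}
Let $t=(t_1,\dots,t_s)$, $y$ and $x=(x_0,\dots,x_{d+1})$ be variables. A \emph{presentation} consists of a characteristic $p$ and of polynomials
$$Q\in\Z[t,y],\qquad G,\Phi_0,\dots,\Phi_{d+1}\in\Z[t,y,x]$$
with the following properties.
\begin{enumerate}
\item[(i)] $Q$ is monic in $y$ and irreducible over $\F_p(t)$. We put $k_0=\F_p(t)[y]/(Q)$.
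\item[(ii)] $G$ is homogeneous in $x$, and defines a geometrically integral hypersurface $X_0\subseteq\PP^{d+1}_{k_0}$.
\item[(iii)] The $\Phi_j$ are homogeneous in $x$ of the same degree, and define a dominant rational map $f_0:X_0\dashrightarrow X_0$.
\end{enumerate}
It is a presentation of $f$ if $f_0$ becomes birationally conjugate to $f$ after some embedding $k_0\hookrightarrow\bk$. The degrees of $f_0$ are taken with respect to $\sO(1)$.
\end{defi}

\begin{lem}\label{lempres}
If $L$ is very ample, then $f$ has a presentation such that $\deg_i(f_0^n)=\deg_i(f^n)$ for all $i$ and $n$.
\end{lem}

\begin{proof}
A general choice of $d+2$ sections of $L$ gives a morphism $X\to\PP^{d+1}$ which is finite and birational onto a hypersurface. The map induced by $f$ on this hypersurface has the same degrees as $f$, by the projection formula. The hypersurface and the map are defined over a finitely generated field $k_0$. Since $\F_p$ is perfect, $k_0$ is a finite separable extension of some $\F_p(t)$. It remains to choose a primitive element, to clear denominators, and to lift the coefficients to $\Z$.
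\end{proof}

\subsection{Logarithmic space}
A map between finite words is \emph{computable in logarithmic space} if, on an input of length $\sigma$, the output has length $\sigma^{O(1)}$ and any prescribed letter of it can be computed with storage $O(\log\sigma)$. The composition of two such maps is again computable in logarithmic space: one recomputes a letter of the intermediate word each time it is read. We shall only compose a bounded number of them.

\begin{thm}[\cite{CDL,HAB}]\label{arith}
For integers written in binary, the sum of a list, the product of a list, and division with remainder are computable in logarithmic space.
\end{thm}

In particular, let $q_1,\dots,q_k$ be distinct primes written in unary, and let $M$ be their product. An integer $c$ with $|c|<M/2$ can be recovered in logarithmic space from its residues $c_j$ modulo the $q_j$. Indeed $c\equiv\sum_j c_jh_jM/q_j$ modulo $M$, where the inverse $h_j$ of $M/q_j$ modulo $q_j$ is found by trying all residues.

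A polynomial with integer coefficients is always written in dense form: we list in binary the coefficients of all monomials up to some total degree, including the zero ones. Its degree is then at most its length.

\begin{lem}\label{polyarith}
Fix the number of variables. The sum and the product of a list of polynomials with integer coefficients are computable in logarithmic space.
\end{lem}

\begin{proof}
For sums, apply Theorem \ref{arith} to each coefficient. Consider a product, and let $\sigma$ be the length of the list. The product has degree at most $\sigma$, and its coefficients have absolute value at most $2^\sigma$. Put $W=2^{\sigma+2}$, substitute $W^{(\sigma+1)^{k-1}}$ for the $k$-th variable, and multiply the resulting integers. These integers have length $\sigma^{O(1)}$, and distinct monomials of the product are sent to distinct powers $W^a$. Add $(W/2)W^a$ for every exponent $a$ in the relevant range. The digits of the result in base $W$ are the required coefficients, each increased by $W/2$.
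\end{proof}

Extracting coefficients, truncating, differentiating and substituting integers for variables can also be done in logarithmic space, by Theorem \ref{arith}.

\section{Counting solutions in logarithmic space}\label{seccount}

In this section we fix $p$ and two finite sets of variables $v$ and $x=(x_1,\dots,x_m)$. We put $\kappa=\F_p(v)$.

\begin{thm}\label{count}
Let $P_1,\dots,P_m\in\Z[v,x]$ be such that the algebra $A=\kappa[x]/(P_1,\dots,P_m)$ has finite dimension over $\kappa$. Then $\dim_\kappa A$ is computable from $P_1,\dots,P_m$ in logarithmic space.
\end{thm}

This is a counterpart, for a fixed number of variables, of the counting theorem of \cite{AGS}, whose proof also uses Canny's deformation. We need multiplicities and the precise bound on the storage, so we give a direct proof.

Let $D\geq2$ be the least integer which exceeds the degree in $x$ of every $P_j$. Introduce new variables $z$ and $u=(u_1,\dots,u_m)$, and put
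$$R=\Z[v,z,u],\qquad F_j=x_j^D-zP_j,\qquad E=R[x]/(F_1,\dots,F_m).$$
For a monomial order refining the degree, the leading terms of the $F_j$ are the pairwise coprime monomials $x_j^D$. Hence the $F_j$ form a monic Gr\"obner basis. So $E$ is a free $R$-module of rank $\rho=D^m$, with basis the monomials $x^\alpha$ such that $0\leq\alpha_j<D$ for all $j$. Put $\ell=u_1x_1+\dots+u_mx_m$ and
$$\chi=\det(T-\ell\mid E)\in\Z[v,z,u,T].$$

\subsection{The bounded solutions}

\begin{lem}\label{bounded}
Let $\overline\chi$ be the image of $\chi$ in $\kappa[z,u,T]$, and let $\chi_\infty\in\kappa[u,T]$ be its leading coefficient with respect to $z$. Then $\dim_\kappa A=\deg_T\chi_\infty$.
\end{lem}

\begin{proof}
Put $\varepsilon=1/z$ and $\sO=\kappa[[\varepsilon]]$. Let $\Omega$ be an algebraic closure of $\kappa((\varepsilon))$, with the valuation extending that of $\sO$. Consider
$$B=\sO[x]/(\varepsilon x_1^D-P_1,\dots,\varepsilon x_m^D-P_m).$$
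We have $B/\varepsilon B=A$, and $B[1/\varepsilon]$ has dimension $\rho$ over $\kappa((\varepsilon))$. So $B$ is quasi-finite over $\sO$.

We check that $B$ has no $\varepsilon$-torsion. Take a prime ideal of $B$ containing $\varepsilon$. The corresponding local ring of $\sO[x]$ is regular of dimension $m+1$, and the $m$ equations together with $\varepsilon$ form a system of parameters in it. They form a regular sequence, so $\varepsilon$ is not a zero divisor in the local ring of $B$. At the other primes $\varepsilon$ is a unit.

Since $\sO$ is henselian, we have $B=B_1\times B_2$, where $B_1$ is finite over $\sO$ and $\varepsilon$ is invertible in $B_2$ \cite[18.5.11]{EGA}. The module $B_1$ is free, and its rank is $\dim_\kappa A$.

The $\Omega$-points of $B_1$ have integral coordinates, because $B_1$ is finite over $\sO$. An $\Omega$-point of $B_2$ has a non-integral coordinate. Otherwise it would send $B_2$ into the valuation ring of $\Omega$, where $\varepsilon$ is not invertible. Therefore exactly $\dim_\kappa A$ of the solutions $\xi\in\Omega^m$ of $F_1=\dots=F_m=0$ are integral, when they are counted with multiplicities.

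With the same multiplicities, we have
$$\overline\chi=\prod_\xi\,(T-u_1\xi_1-\dots-u_m\xi_m).$$
Given a non-zero polynomial in $\Omega[u,T]$, divide it by a coefficient of least valuation and reduce it modulo the maximal ideal. The result is well defined up to a non-zero constant, and this operation is multiplicative. It sends $\overline\chi$ to $\chi_\infty$. It sends the factor attached to $\xi$ to a polynomial of degree one in $T$ if $\xi$ is integral, and to a linear form in $u$ otherwise. We conclude by comparing the degrees in $T$.
\end{proof}

\subsection{A trace formula}
In this subsection, degrees are total degrees in $x$. Consider the ring of formal sums $\sum_{\alpha\in\Z^m}c_\alpha x^\alpha$ over $R$ which have only finitely many terms of degree above any given bound. In this ring
\begin{equation}\label{inverse}
F_j^{-1}=\sum_{a\geq0}(zP_j)^a\,x_j^{-D(a+1)},
\end{equation}
and the term of index $a$ has degree at most $-D-a$. For $h\in R[x]$, let $\Res(h)\in R$ be the coefficient of $(x_1\cdots x_m)^{-1}$ in $hF_1^{-1}\cdots F_m^{-1}$. Put $J=\det(\partial F_j/\partial x_k)$.

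The next formula is classical, see \cite{SS,CDS}. We recall the argument.

\begin{lem}\label{trace}
For every $g\in R[x]$, the trace of the multiplication by $g$ on $E$ is $\Res(gJ)$.
\end{lem}

\begin{proof}
If $F_j$ divides $h$, then $hF_1^{-1}\cdots F_m^{-1}$ contains no negative power of $x_j$. So $\Res$ defines a linear form on $E$. If $\deg h\leq m(D-1)$, then only the terms of index $0$ in \eqref{inverse} contribute, and $\Res(h)$ is the coefficient of $(x_1\cdots x_m)^{D-1}$ in $h$.

Let $x'$ be a second set of variables, and write
$$F_j(x)-F_j(x')=\sum_k c_{jk}(x,x')(x_k-x'_k).$$
We may choose the $c_{jk}$ so that, up to terms of degree at most $D-2$ in $(x,x')$, the matrix $(c_{jk})$ is diagonal with entries $(x_j^D-x_j'^D)/(x_j-x_j')$. Put $\Delta=\det(c_{jk})$. Then $\Delta(x,x)=J$. The degree of $\Delta$ in $x$ is $m(D-1)$, and the coefficient of $(x_1\cdots x_m)^{D-1}$ is $1$. Hence $(\Res\otimes\mathrm{id})(\Delta)=1$, where we view $\Delta$ in $E\otimes_RE$.

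By Cramer's rule, $(x_k-x_k')\Delta=0$ in $E\otimes_RE$. So $h(x)\Delta=h(x')\Delta$ for every $h\in E$, and
$$(\Res\otimes\mathrm{id})(h(x)\Delta)=h.$$
Write $\Delta=\sum_\alpha\Delta_\alpha\otimes x^\alpha$ in the monomial basis of the second factor. The last identity says that $\Res(h\Delta_\alpha)$ is the coordinate of $h$ along $x^\alpha$. Therefore the trace of $g$ is
$$\sum_\alpha\Res(gx^\alpha\Delta_\alpha)=\Res(g\Delta(x,x))=\Res(gJ).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{count}}
Put $M=\rho+mD$. Since $m$ is fixed, the integers $D$, $\rho$ and $M$ are bounded by a polynomial in the length of the input. Put
$$H=J\prod_{j=1}^m\ \sum_{a=0}^M(zP_j)^a\,x_j^{D(M-a)}.$$
For $1\leq k\leq\rho$, the polynomial $\ell^kJ$ has degree at most $M$ in $x$. So the terms of index $a>M$ in \eqref{inverse} do not contribute to $\Res(\ell^kJ)$. By Lemma \ref{trace}, the power sum $s_k=\Tr(\ell^k\mid E)$ is the coefficient of $(x_1\cdots x_m)^{D(M+1)-1}$ in $\ell^kH$.

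Next, we have $\det(1-T\ell\mid E)=\exp\big(-\sum_{k\geq1}s_kT^k/k\big)$ in $(R\otimes\Q)[[T]]$. Putting $S=-\sum_{k=1}^\rho(\rho!/k)s_kT^k\in R[T]$, we get
$$(\rho!)^{\rho+1}\det(1-T\ell\mid E)\equiv\sum_{j=0}^{\rho}\frac{\rho!}{j!}\,(\rho!)^{\rho-j}S^j\pmod{T^{\rho+1}}.$$
We obtain $\chi$ by truncating the right-hand side, dividing by $(\rho!)^{\rho+1}$, and reversing the order of the coefficients in $T$. All this takes place over $\Z$, so the division is legitimate for every $p$.

These formulas produce $\chi$ from the $P_j$ in a bounded number of stages. Each stage performs polynomially many of the operations of Section \ref{secback}, independently of each other, on polynomials in a fixed number of variables. Note that $J$ is a determinant of fixed size. Hence $\chi$ is computable in logarithmic space.

Finally, we reduce the coefficients of $\chi$ modulo $p$ if $p>0$. We find the largest exponent of $z$ in a non-zero term, and then the largest exponent of $T$ among the non-zero terms with this exponent of $z$. By Lemma \ref{bounded}, the latter is $\dim_\kappa A$. \qed

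\section{The degrees of the iterates}\label{secdeg}

\begin{lem}\label{iterate}
Let $\Psi=(\Psi_1,\dots,\Psi_k)$ be a polynomial self-map of $\Z^k$ with integer coefficients. The map which sends $2^n$, written in unary, to the list of the components of $\Psi^n$ is computable in logarithmic space.
\end{lem}

\begin{proof}
Choose integers $\delta,c\geq2$ such that each $\Psi_j$ has degree at most $\delta$ and the sum of the absolute values of its coefficients is at most $c$. By induction, a component $P$ of $\Psi^n$ has degree at most $\delta^n$, and the sum of the absolute values of its coefficients is at most $c^{1+\delta+\dots+\delta^{n-1}}\leq c^{\delta^n}$. By Chebyshev's estimates, there is a computable integer $C$, independent of $n\geq 1$, such that the product of the primes $q$ with $\delta^n+1<q\leq2^{Cn}$ exceeds $2c^{\delta^n}$.

Let $q$ be one of these primes. All exponents in $P$ are smaller than $q-1$. So for $|\alpha|\leq\delta^n$, the coefficient of the monomial of exponent $\alpha$ in $P$ is congruent modulo $q$ to
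$$(-1)^k\sum_{\xi\in(\F_q^*)^k}P(\xi)\,\xi^{-\alpha}.$$
To find $P(\xi)$, we apply $\Psi$ to $\xi$ in $\F_q^k$ a total of $n$ times, keeping only the current point. Hence the sum is computed with a bounded number of registers of $O(n)$ bits. The primes $q$ are enumerated by trial division within the same storage. So the list of all residues is computable in logarithmic space, and we recover the coefficients as explained after Theorem \ref{arith}.
\end{proof}

Fix a presentation as in Definition \ref{defpres}, and put $e=\deg_yQ$. Let $\Phi^{(n)}$ be the $x$-component of the $n$-th iterate of the polynomial map
$$(t,y,x)\longmapsto(t,y,\Phi_0,\dots,\Phi_{d+1}).$$
We do not remove common factors. Since $f_0$ is dominant, an induction shows that $\Phi^{(n)}$ does not vanish identically on $X_0$, and that it represents $f_0^n$ on the open set $U_n\subseteq X_0$ where it is non-zero.

Let $\ell_0,\dots,\ell_{d+1}$ be linear forms in $d+2$ variables whose coefficients are independent indeterminates. We write $\tau$ for the set of these indeterminates, and put $v=(t,\tau)$. For $0\leq i\leq d$, consider the following $d+4$ equations in the $d+4$ unknowns $y,x_0,\dots,x_{d+1},w$:
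\begin{equation}\label{system}
\begin{gathered}
Q=0,\qquad G=0,\qquad \ell_0(x)=1,\qquad w\,\ell_{d+1}(\Phi^{(n)})=1,\\
\ell_j(x)=0\quad(1\leq j\leq d-i),\qquad \ell_j(\Phi^{(n)})=0\quad(d-i<j\leq d).
\end{gathered}
\end{equation}

\begin{lem}\label{length}
The $\F_p(v)$-algebra defined by \eqref{system} has dimension $e\deg_i(f_0^n)$.
\end{lem}

\begin{proof}
The first equation defines the field $k_0(\tau)$, which has degree $e$ over $\F_p(v)$. So we must show that the other equations define an algebra of dimension $\deg_i(f_0^n)$ over $k_0(\tau)$.

Let $\Gamma$ be the graph of $f_0^n$. The forms $\ell_1,\dots,\ell_{d-i}$ give sections of $\pi_1^*\sO(1)$ on $\Gamma_{k_0(\tau)}$, and $\ell_{d-i+1},\dots,\ell_d$ give sections of $\pi_2^*\sO(1)$. They are independent generic members of linear systems without base points. Hence each of them is non-zero at every associated point of the scheme cut out by the preceding ones, and defines an effective Cartier divisor on that scheme. Their common zero scheme $Z$ is therefore finite, and
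$$\dim_{k_0(\tau)}\sO(Z)=\deg_i(f_0^n).$$
Here $Z$ need not be reduced, so $f_0$ is allowed to be inseparable.

The complement of $\pi_1^{-1}(U_n)$ in $\Gamma$ is defined over $k_0$ and has dimension less than $d$. So it does not meet $Z$, and $\pi_1$ identifies $Z$ with the subscheme of $U_n$ defined by the second line of \eqref{system}. The coefficients of $\ell_0$ and $\ell_{d+1}$ do not occur in the definition of $Z$. Thus $\ell_0(x)$ and $\ell_{d+1}(\Phi^{(n)})$ vanish nowhere on $Z$. The first line of \eqref{system} describes exactly the open subscheme of $U_n$ where these two forms do not vanish. So \eqref{system} defines a scheme isomorphic to $Z$.
\end{proof}

\begin{thm}\label{degrees2}
There is a single algorithm which, given a presentation, an index $i$ and $n\geq1$, returns $\deg_i(f_0^n)$. It uses storage $O(n)$, where the constant depends only on the presentation.
\end{thm}

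\begin{proof}
By Lemma \ref{iterate}, the system \eqref{system} is computable in logarithmic space from $2^n$ written in unary. The number of its unknowns and parameters does not depend on $n$. By Theorem \ref{count} and Lemma \ref{length}, the same is true of $\deg_i(f_0^n)$, in the sense that it is computable in logarithmic space from this unary word. The word itself need not be written, since it suffices to keep the position of the head on it. This takes storage $O(n)$. The answer has $O(n)$ digits by \eqref{submult}. Every step is given by explicit formulas in terms of the presentation, so one program treats all presentations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
Replacing $L$ by $L^{\otimes k}$ multiplies all degrees by $k^d$. So we may assume that $L$ is very ample, and apply Lemma \ref{lempres} and Theorem \ref{degrees2}.
\end{proof}

\section{Effective approximation of $\la_i$}\label{seceff}

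In this section we fix $i$ with $0<i<d$, and we write
$$a_n=\deg_i(f^n),\qquad b_n=\deg_{i-1}(f^n)\deg_{i+1}(f^n),$$
$$K=d\max\{\deg_1(f),\deg_{d-1}(f)\},\qquad \Lambda=d^2K^{2d}.$$

The next estimate is due to Hu \cite[Theorems 1.8 and 2.6]{Hu}. Our algorithm uses the value of the constant, so we reproduce his argument in a discrete form.

\begin{pro}[Hu]\label{hu}
For every $n\geq1$, we have
$$\Big|\log\frac{a_{n+1}}{a_n}-\log\frac{a_n}{a_{n-1}}\Big|\leq\Lambda\,\frac{\sqrt{b_n}}{a_n}.$$
\end{pro}

\begin{proof}
Choose a normal projective model over $X$ on which $f,\dots,f^{n+1}$ become morphisms to $X$. Let $L_j$ be the pull-back of $L$ by $f^j$. By Siu's inequality and the projection formula, $KL_j-L_{j+1}$ and $KL_{j+1}-L_j$ are pseudo-effective. For $0\leq s\leq d-i$ and $0\leq t\leq i$, put
$$M_{s,t}=(L_0^{d-i-s}\cdot L_1^s\cdot L_n^{i-t}\cdot L_{n+1}^t).$$
Then $M_{s,t}\geq K^{-d}a_n$, and
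$$M_{0,0}=a_n,\quad M_{0,i}=a_{n+1},\quad M_{d-i,0}=\la_d(f)a_{n-1},\quad M_{d-i,i}=\la_d(f)a_n.$$

Fix $s<d-i$ and $t<i$. Let $q$ be the bilinear form given by intersecting with $L_0^{d-i-s-1}\cdot L_1^s\cdot L_n^{i-t-1}\cdot L_{n+1}^t$. Define positive numbers $\mu,\nu,\gamma$ by
$$\mu^2=M_{s,t}M_{s+1,t+1},\quad \nu^2=M_{s+1,t}M_{s,t+1},\quad \gamma^2=q(L_0,L_1)\,q(L_n,L_{n+1}).$$
Take the Gram matrix of $L_0,L_1,L_n,L_{n+1}$ for $q$, and replace its diagonal entries, which are non-negative, by zero. By the Hodge index theorem, the new matrix has at most one positive eigenvalue. Its trace is zero, so its determinant is at most zero. This determinant equals
$$\big(\gamma^2-(\mu+\nu)^2\big)\big(\gamma^2-(\mu-\nu)^2\big).$$
We obtain Ptolemy's inequality $|\mu-\nu|\leq\gamma$.

Now $\gamma\leq K^d\sqrt{b_n}$ and $\mu,\nu\geq K^{-d}a_n$. Hence
$$\Big|\log\frac{M_{s,t}M_{s+1,t+1}}{M_{s+1,t}M_{s,t+1}}\Big|\leq\frac{2|\mu-\nu|}{\min\{\mu,\nu\}}\leq2K^{2d}\,\frac{\sqrt{b_n}}{a_n}.$$
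There are $i(d-i)\leq d^2/4$ pairs $(s,t)$, and the sum of these logarithms over all of them is $\log(a_n^2/(a_{n-1}a_{n+1}))$.
\end{proof}

\begin{defi}\label{defcert}
Let $m,N\geq1$ be integers and let $\alpha>\beta\geq1$ be rational numbers. Put
$$\theta=\frac{\beta}{\alpha},\qquad B=\max_{0\leq j<m}b_j,\qquad \eta=\frac{\Lambda B\beta^N}{(1-\theta)a_N}.$$
We say that $(m,N,\alpha,\beta)$ is a \emph{certificate} for $(f,i)$ if
$$4^db_m\leq\beta^{2m}\qquad\text{and}\qquad(1-\eta)\,a_N\geq\alpha\,a_{N-1}.$$
\end{defi}

These are inequalities between rational numbers, and they only involve the degrees of $f^n$ for $n\leq\max\{m,N\}$.

\begin{thm}\label{cert}
A certificate for $(f,i)$ exists if and only if $i$ is a break of $f$. If $(m,N,\alpha,\beta)$ is a certificate, then for all $n\geq N$,
\begin{equation}\label{error}
\Big|\frac{a_n}{a_{n-1}}-\la_i(f)\Big|\leq2^da_1\Big(\frac\beta\alpha\Big)^{n-N}.
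\end{equation}
\end{thm}

\begin{proof}
Put $\rho_n=a_n/a_{n-1}$. Suppose first only that $4^db_m\leq\beta^{2m}$. Write $n=km+j$ with $0\leq j<m$. By \eqref{submult}, we have $b_n\leq(4^db_m)^kb_j\leq B^2\beta^{2n}$. It follows that
\begin{equation}\label{neighbours}
\la_{i-1}(f)\la_{i+1}(f)\leq\beta^2,
\end{equation}
and Proposition \ref{hu} gives, for all $n\geq1$,
\begin{equation}\label{step}
|\log\rho_{n+1}-\log\rho_n|\leq\Lambda B\beta^n/a_n.
\end{equation}

Now let $(m,N,\alpha,\beta)$ be a certificate. Then $\eta<1$ and $\rho_N\geq\alpha/(1-\eta)\geq\alpha \exp(\eta)$. We show by induction that $\rho_n\geq\alpha$ for all $n\geq N$. Assume that this holds from $N$ up to $n$. For $N\leq j\leq n$ we have $a_j\geq a_N\alpha^{j-N}$, so \eqref{step} gives
\begin{equation}\label{geometric}
|\log\rho_{j+1}-\log\rho_j|\leq\eta(1-\theta)\theta^{j-N}.
\end{equation}
Summing over $j$, we get $\log\rho_{n+1}\geq\log\rho_N-\eta\geq\log\alpha$. This completes the induction.

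So \eqref{geometric} holds for all $j\geq N$, and the sequence $\rho_n$ converges. Its limit is $\lim a_n^{1/n}=\la_i(f)$. Thus $\la_i(f)\geq\alpha>\beta$, and $i$ is a break by \eqref{neighbours}. Summing \eqref{geometric} over $j\geq n$ gives $|\log\rho_n-\log\la_i(f)|\leq\theta^{n-N}$. Both $\rho_n$ and $\la_i(f)$ are at most $2^da_1$, by \eqref{submult} and \eqref{fekete}. This proves \eqref{error}.

Conversely, let $i$ be a break. Choose rational numbers such that
$$\sqrt{\la_{i-1}(f)\la_{i+1}(f)}<\beta<\alpha<\la_i(f),$$
and then choose $m$ with $4^db_m\leq\beta^{2m}$. By \eqref{fekete}, the right-hand side of \eqref{step} decreases to zero at least geometrically. Hence $\rho_N\to\la_i(f)$ and $\eta\to0$ as $N\to\infty$. So $(m,N,\alpha,\beta)$ is a certificate for all large $N$.
\end{proof}

The same ratios cannot be used at an index which is not a break.

\begin{exe}
Let $f(x,y)=(x^2y,y^2)$ on $\PP^2$. Then $\deg_1(f^n)=2^{n-1}(n+2)$, $\la_1(f)=2$ and $\la_2(f)=4$. We have
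$$\frac{\deg_1(f^n)}{\deg_1(f^{n-1})}-\la_1(f)=\frac2{n+1},$$
so the precision $2^{-l}$ would require more than $2^l$ iterates.
\end{exe}

\section{The algorithm}\label{secmain}

We are given a presentation, and we write $f$ for $f_0$. For $0<i<d$, the \emph{search at $i$} is the following procedure. It runs through all tuples $(m,N,\alpha,\beta)$ in a fixed order, tests each of them by means of Theorem \ref{degrees2}, and stops at the first certificate. By Theorem \ref{cert}, it stops if and only if $i$ is a break. The search does not involve $l$. When it stops, its cost is a constant depending only on the presentation.

\subsection{The case of a break}\label{subbreak}
The numbers $\la_0(f)=1$ and $\la_d(f)=\deg_d(f)/\deg_xG$ are computed exactly. Let $0<i<d$, and suppose that a certificate $(m,N,\alpha,\beta)$ for $(f,i)$ has been found. We compute positive integers $k$ and $c$ with $(\beta/\alpha)^k\leq1/2$ and $2^da_1\leq2^c$. We put
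$$n=N+k(l+c)$$
and return $a_n/a_{n-1}$. By \eqref{error}, the error is at most $2^{-l}$. By Theorem \ref{degrees2}, the storage is $O(n)=O(l)$.

\subsection{The other indices}\label{subflat}
Suppose that $j<i<k$, where $j$ and $k$ are known to be consecutive breaks. The sequence $\log\la_s(f)$ is affine for $j\leq s\leq k$. Hence
$$\la_i(f)=\big(\la_j(f)^{k-i}\,\la_k(f)^{i-j}\big)^{1/(k-j)}.$$
By \eqref{fekete}, all dynamical degrees lie in $[1,W]$, where $W=2^d\max_s\deg_s(f)$. On $[1,W]^2$, both partial derivatives of $(x,y)\mapsto(x^{k-i}y^{i-j})^{1/(k-j)}$ lie between $0$ and $W$.

We compute approximations $x,y\in[1,W]$ of $\la_j(f)$ and $\la_k(f)$ to within $2^{-l-2}/W$, as in Section \ref{subbreak}. We then find the $(k-j)$-th root of $x^{k-i}y^{i-j}$ to within $2^{-l-1}$ by bisection. The total error is at most $2^{-l}$. At each moment we keep a bounded number of rational numbers with $O(l)$ digits, so the storage is $O(l)$.

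\subsection{Proofs of Theorems \ref{uniform} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{uniform}]
Suppose that $r(f)$ is supplied. We run the searches at $1,\dots,d-1$ in turn, one step at a time, until $r(f)-1$ of them have stopped. At this point we know all the breaks, with a certificate for each interior one. We conclude by Sections \ref{subbreak} and \ref{subflat}. This proves (ii).

Suppose that $r(f)$ is not supplied. We may assume that $0<i<d$. By \cite[Section 1.2]{Xie24}, there is an algorithm which always stops and which returns $\la_i(f)$ to within $2^{-l}$ from equations of $X$ and $f$ over a finitely generated field. We alternate the steps of this algorithm with those of the search at $i$. If the former stops first, we return its answer. If the search stops first, we abandon the former and apply Section \ref{subbreak}. In both cases the answer is correct. If $i$ is a break, the alternation lasts for a number of steps bounded independently of $l$. This proves (i).
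\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a presentation of $f$ by Lemma \ref{lempres}. Run the algorithm of Theorem \ref{uniform} on this presentation and the integer $r(f)$. It uses storage $O(l)$. A deterministic machine which stops never repeats a configuration, so its running time is $2^{O(l)}$.
\end{proof}

\begin{rem}
Without $r(f)$, one can run each search for $l$ steps and then act as if all the breaks had been found. This gives a single algorithm which uses storage $O(l)$ for every $f$ and $i$, and whose answer is correct for all large $l$. We have no effective bound for the $l$ from which it is correct.
\end{rem}

\subsection{Numbers which are not dynamical degrees}

\begin{proof}[Proof of Corollary \ref{notdegree}]
We use the diagonal argument of the space hierarchy theorem. Number the algorithms, and let $\Pi_j$ be the one whose number is the $2$-adic valuation of $j$. Each algorithm occurs infinitely often in this sequence.

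In the given interval, choose a closed interval $I_0$ of length $2^{-c}$, with $c\geq0$ and with dyadic endpoints. We define $I_j$ to be the first or the last quarter of $I_{j-1}$, as follows. We simulate $\Pi_j$ on the input $l=2j+c+1$ on a universal machine. We interrupt the simulation if it uses more than $j^2$ cells, or if it lasts longer than the number of possible configurations. If it returns a rational number $y$, we choose a quarter at distance at least $2^{-2j-c}$ from $y$. This is possible because the two quarters are at distance $2^{1-2j-c}$ from each other. In all other cases we choose the first quarter.

Let $x$ be the point common to all the $I_j$. The interval $I_j$ is computed with storage $O(j^2)$, so $x$ is computed to within $2^{-l}$ with storage $O(l^2)$.

Suppose that $x$ is a dynamical degree, and let $\Pi$ be the algorithm of Theorem \ref{main}. Simulating a fixed algorithm multiplies its storage by at most a constant. So for large $j$ with $\Pi_j=\Pi$, the simulation is not interrupted. Its answer $y$ satisfies $|x-y|\leq2^{-2j-c-1}$, which contradicts the choice of $I_j$.
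\end{proof}

\section{Families of plane maps}\label{secplane}

In this section we prove Theorem \ref{plane}. Let $S$ be the open subscheme of an affine space over $\Q$ which parametrizes the triples of ternary forms of degree $\delta$ defining a dominant map. For a point $s$ of the scheme $S$, let $f_s$ be the corresponding self-map of $\PP^2$. We use Xie's semi-continuity theorem: the functions $s\mapsto\la_j(f_s)$ are lower semi-continuous for the Zariski topology \cite[Section 1.3]{Xie24}.

For families of birational maps, a finiteness statement like the next one is proved in \cite{Xie15}.

\begin{pro}\label{finite}
There is a finite set $\mathcal{C}$ of tuples $(m,N,\alpha,\beta)$, depending only on $\delta$, such that for every $s\in S$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\la_1(f_s)^2>\la_2(f_s)$;
\item[(ii)] some element of $\mathcal{C}$ is a certificate for $(f_s,1)$.
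\end{enumerate}
\end{pro}

\begin{proof}
The number $\la_2(f_s)$ is an integer between $1$ and $\delta^2$, and $\la_1(f_s)^2\geq\la_2(f_s)$. So the set where (i) fails is
$$Z=\bigcup_{k=1}^{\delta^2}\big\{s\in S\ \big|\ \la_2(f_s)>k-1\text{ and }\la_1(f_s)\leq\sqrt k\,\big\}.$$
By semi-continuity, $Z$ is constructible, and so are the level sets of $s\mapsto\la_2(f_s)$.

Fix $n$. We have $\deg_0(f_s^n)=1$ and $\deg_2(f_s^n)=\la_2(f_s)^n$. Moreover $\delta^n-\deg_1(f_s^n)$ is the degree of the common factor of three forms whose coefficients are polynomials in $s$. Each of these functions of $s$ takes finitely many values and has constructible level sets. Hence, for each tuple $c$, the set $S_c$ of points $s$ such that $c$ is a certificate for $(f_s,1)$ is constructible.

By Theorem \ref{cert}, the union of the $S_c$ is $S\setminus Z$. A constructible subset of a noetherian scheme is compact for the constructible topology. So finitely many $S_c$ cover $S\setminus Z$.
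\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We first check that $\deg_j(f^n)$ can be computed with storage $O(n+\log\sigma)$, where the constant depends only on $\delta$. View $\PP^2$ as the plane $x_3=0$ in $\PP^3$, and take $Q=y$. Apply Lemma \ref{iterate} to three forms of degree $\delta$ with indeterminate coefficients. Then substitute the coefficients of $f$ for the indeterminates. This produces the system \eqref{system} for $f$, in logarithmic space, from a word of length $O(\sigma+2^n)$. The number of variables depends only on $\delta$. The claim follows from Theorem \ref{count} and Lemma \ref{length}.

The algorithm tests the finitely many tuples of $\mathcal{C}$. If one of them is a certificate for $(f,1)$, it proceeds as in Section \ref{subbreak}. Since $\deg_1(f)\leq\delta$ and $\mathcal{C}$ is finite, the integer $n$ used there is at most $l$ times a constant depending only on $\delta$. If none of them is a certificate, then $\la_1(f)=\sqrt{\deg_2(f)}$ by Proposition \ref{finite}, and the algorithm computes this square root by bisection.
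\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} R. Andrews, A. Garg and \'E. Schost, \emph{Hilbert's Nullstellensatz is in the counting hierarchy}, arXiv:2602.17904.

\bibitem{AW} R. Andrews and A. Wigderson, \emph{Constant-depth arithmetic circuits for linear algebra problems}, Proc. 65th IEEE Symposium on Foundations of Computer Science, 2024.

\bibitem{BDJ} J. P. Bell, J. Diller and M. Jonsson, \emph{A transcendental dynamical degree}, Acta Math. 225 (2020), 193--225.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008), 519--538.

\bibitem{BC} P. B\"urgisser and F. Cucker, \emph{Counting complexity classes for numeric computations II: algebraic and semialgebraic sets}, J. Complexity 22 (2006), 147--191.

\bibitem{Canny} J. Canny, \emph{Generalised characteristic polynomials}, J. Symbolic Comput. 9 (1990), 241--250.

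\bibitem{CDS} E. Cattani, A. Dickenstein and B. Sturmfels, \emph{Computing multidimensional residues}, in Algorithms in algebraic geometry and applications, Progr. Math. 143, Birkh\"auser, 1996, 135--164.

\bibitem{CDL} A. Chiu, G. Davida and B. Litow, \emph{Division in logspace-uniform $NC^1$}, Theor. Inform. Appl. 35 (2001), 259--275.

\bibitem{Dang} N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. 121 (2020), 1268--1310.

\bibitem{DF} N.-B. Dang and C. Favre, \emph{Spectral interpretations of dynamical degrees and applications}, Ann. of Math. 194 (2021), 299--359.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. 161 (2005), 1637--1644.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

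\bibitem{HAB} W. Hesse, E. Allender and D. A. M. Barrington, \emph{Uniform constant-depth threshold circuits for division and iterated multiplication}, J. Comput. System Sci. 65 (2002), 695--716.

\bibitem{Hu} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem{JL} C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii--Teissier inequality via Okounkov bodies}, Math. Z. 305 (2023).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{SS} G. Scheja and U. Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\bibitem{Truong} T. T. Truong, \emph{Relative dynamical degrees of correspondences over a field of arbitrary characteristic}, J. Reine Angew. Math. 758 (2020), 139--182.

\bibitem{Xie15} J. Xie, \emph{Periodic points of birational transformations on projective surfaces}, Duke Math. J. 164 (2015), 903--932; arXiv:1106.1825.

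\bibitem{Xie24} J. Xie, \emph{Algebraic dynamics and recursive inequalities}, arXiv:2402.12678.

\end{thebibliography}

\end{document}
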